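# Duality of weights and Arnold's strange duality in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi derived the strange duality of Arnold's fourteen singularities from polar duality of reflexive polytopes with no toric correction term. We determine the dimensions in which this persists. In three variables it holds for all dual weight systems with $a_0=1$. For the analogues of Arnold's singularities in $n$ variables it holds when $n\le4$, and it has counterexamples for every $n\ge5$, even up to birational equivalence. With Mavlyutov's duality in place of polar duality it holds for all $n$.

## Introduction.

Let $W_a=(a_1,\dots,a_n;h)$ be a weight system with $a_0:=h-\sum a_i=1$. A dual weight system in the sense of Kobayashi [K] determines two simplices $P\subset Q^*$. Any reflexive polytope between them turns the duality of weights into a Batyrev mirror pair.

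The main theorem of [K], Theorem 4.3.9, concerns Arnold's fourteen singularities. It says that the dual weight system is unique and is Arnold's, that the polytopes between $P$ and $Q^*$ define the given singularity, and that one of them is reflexive with $L_0=0$. The last condition means that the toric divisors span the Picard group over $\mathbb Q$, so that the monomial divisor mirror map sees all the moduli. The polytopes are given in a table.

We call $W_a$ *exceptional* if it has a dual whose weighted magic square is the exponent matrix of an isolated singularity. For $n=3$ these are Arnold's fourteen, and there are such systems for every $n\ge3$. Is there always a reflexive polytope between $P$ and $Q^*$ with no correction term on either side of the mirror pair? We obtain the following answers, of which only the upper left one was known.

| | $n=3$ | $n=4$ | $n\ge5$ |
|---|---|---|---|
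| exceptional weight systems | yes | yes | no |
| all primitive magic squares with $a_0=1$ | yes | no | no |

The failure for $n\ge5$ does not come from the choice of a torus. In our examples the compactified Milnor fibre is not birational to the general anticanonical hypersurface of any Gorenstein toric Fano variety.

For exceptional weight systems, reflexivity is the only part of Kobayashi's theorem that is lost. For every $n$ the dual is unique, and one explicit rule gives a pair of polytopes, dual in the sense of Mavlyutov [Mav], with no correction terms. More generally, this rule attains the least possible correction terms for every Berglund–Hübsch–Krawitz mirror pair [BH], [Kra].

Ebeling [E1], [E2], Mase and Ueda [MU], Mase [M1], [M2], and Mase and Whitcher [MW] carried Kobayashi's construction to further singularities and weight systems. Their results on polytopes concern finite lists in dimension three. For $n\le4$, the existence of some reflexive polytope between $P$ and $Q^*$ follows from a theorem of Skarke [S] (see also [CdOK]), which gives no control of the correction terms. Non-reflexive Newton polytopes in dimension five appear in [S], [ACG] and [B2], and [ACG] uses them to exclude certain toric birational maps. Our argument excludes arbitrary birational maps.

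Chapter 1 recalls Mavlyutov's duality and defines the correction term for it. Chapter 2 proves the uniqueness of the dual. Chapter 3 constructs the polytopes and the monomial divisor mirror map. Chapter 4 treats arbitrary dual weights for $n=3$ (Theorem 4.1.2), states the main theorem (Theorem 4.2.1), and ends with the counterexamples.

## Notation.

$M,N$: dual lattices of rank $n\ge3$.

$T$: the torus with characters $\chi^m$, $m\in M$.

$K^*=\{y\mid\langle x,y\rangle\ge-1\text{ for all }x\in K\}$: the polar dual.

$[K]$: the convex hull of the lattice points of $K$.

$l(K)$, $l^*(K)$: the numbers of lattice points in $K$ and in its relative interior $\operatorname{Int}K$.

$e_1,\dots,e_n$: the standard basis of $\mathbb Z^n$, with sum $\mathbf 1$.

## 1. Closed pairs of polytopes.

### 1.1. Mavlyutov's duality.

**Definition 1.1.1** (cf. [ACG], [Mav]). A *good pair* consists of integral polytopes $P\subset M_{\mathbb R}$ and $Q\subset N_{\mathbb R}$, each with $0$ in its interior, such that $P\subset Q^*$. An integral polytope $\Delta$ with $P\subset\Delta\subset Q^*$ is *intermediate*. A pair $(\Delta,\nabla)$ is *closed* if $\Delta$ is intermediate, $\nabla=[\Delta^*]$ and $\Delta=[\nabla^*]$.

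Every intermediate polytope $\Delta_0$ gives a closed pair, namely $\nabla=[\Delta_0^*]$ and $\Delta=[\nabla^*]\supset\Delta_0$.

**Proposition 1.1.2** (Skarke [S]). *If $n\le4$ and $(\Delta,\nabla)$ is closed, then $\Delta$ is reflexive and $\nabla=\Delta^*$.*

*Proof.* Otherwise there is a facet such that the linear function $\phi$ equal to $1$ on it is not integral on $M$. Take linearly independent vertices $m_1,\dots,m_n$ of this facet, and a lattice point $m=\sum\theta_im_i$ with $0\le\theta_i<1$ and $\phi(m)\notin\mathbb Z$. Replacing $m$ by $\sum m_i-m$ if necessary, we have $\phi(m)<2$. Adding $m_1$ if necessary, we have $1<\phi(m)<2$. Then $m\notin\Delta$. But $m\in\phi(m)\Delta$, so $\langle m,w\rangle>-2$ for all $w\in\nabla\cap N$. Hence $m\in[\nabla^*]=\Delta$, a contradiction. ∎

### 1.2. The defect.

Let $\Delta$ be intermediate. A nonzero $w\in\Delta^*\cap N$ has minimum $-1$ on both $P$ and $\Delta$. Thus

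$$\Delta_w:=\{m\in\Delta\mid\langle m,w\rangle=-1\}\quad\text{is a face containing a vertex of }P.\tag{1}$$

**Definition 1.2.1.** Let $A(\Delta)$ be the set of these $w$ with $\dim\Delta_w\ge1$. An edge is *long* if it has an interior lattice point. The *defect* of $\Delta$ is
$$\delta(\Delta)=\sum_{\dim\Delta_w=1}l^*(\Delta_w).$$

**Lemma 1.2.2** (cf. [B1], [B2]). *Let $Z\subset T$ be a general hypersurface with Newton polytope $\Delta$. Let $Y$ be a projective model of $Z$ with terminal singularities and trivial canonical class. The prime divisors of $Y$ that are not divisors of $Z$ are the components of divisors $D_w$, $w\in A(\Delta)$, along which $\chi^m$ has order $\langle m,w\rangle$. Their number is $|A(\Delta)|+\delta(\Delta)$.*

*Proof.* The prime divisors of $Y$ are the divisors along which the volume form has order zero, and they appear on every smooth projective model. Take the closure of $Z$ in a sufficiently fine smooth toric compactification. Along the ray with primitive generator $w$, the residue form has order $-1-\min_\Delta w$. If this is zero, the closure meets the corresponding orbit in the zero set of the part of the equation supported on $\Delta_w$. That set is empty if $\Delta_w$ is a vertex, has $l^*(\Delta_w)+1$ components if it is an edge, and is irreducible otherwise. ∎

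**Remark 1.2.3.** If $\Delta$ is reflexive, then $\delta(\Delta)=\sum l^*(\Gamma)l^*(\Gamma^*)$, summed over its edges. For $n\ge4$, the numbers $\delta(\Delta)$ and $\delta(\Delta^*)$ are the correction terms in Batyrev's formulas for $h^{1,1}$ and $h^{n-2,1}$. For $n=3$ both equal $\operatorname{rk}L_0$, and [K, 4.3.3, 4.3.6] gives
$$l(\Delta^{[1]})+l(\Delta^{*[1]})+\delta(\Delta)=26,\tag{2}$$
where $\Delta^{[1]}$ is the union of the edges.

## 2. Exceptional weight systems.

### 2.1. Weighted magic squares.

All weight systems below have $a_0=1$.

**Definition 2.1.1** ([K, §2.3]). A *primitive square* for $W_a$ is an $n\times n$ matrix $C$ of nonnegative integers such that $Ca=h\mathbf 1$, $|\det C|=h$, and the solution $b$ of ${}^tCb=h\mathbf 1$ is positive. Then $b$ is integral and $\sum b_i=h-1$. The system $W_b=(b_1,\dots,b_n;h)$ is *dual* to $W_a$.

Let $C_i$ be the rows of $C$. In $M=N=\mathbb Z^n$ put
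$$u_0=-\mathbf 1,\quad u_i=C_i-\mathbf 1,\qquad v_0=-a,\quad v_i=e_i\qquad(1\le i\le n).$$
We have $\det(u_1,\dots,u_n)=(1-\sum a_i/h)\det C=\pm1$ and $u_0+\sum b_iu_i=0$. The matrix $(\langle u_i,v_j\rangle+1)$ is the block sum of $(h)$ and $C$.

So $P=\operatorname{conv}(u_i)$ and $Q=\operatorname{conv}(v_j)$ form a good pair, and transposition of $C$ exchanges them. In [K] the simplices $P$ and $Q^*$ are written $\overline\nabla{}^*$ and $\overline\Delta$. A lattice point $m\in Q^*$ corresponds to the monomial $\prod_{j=0}^nx_j^{\langle m,v_j\rangle+1}$ of degree $h$ on $\mathbb P(1,a_1,\dots,a_n)$.

**Definition 2.1.2.** $W_a$ is *exceptional* if it has a primitive square $C$ such that $f_C=\sum x^{C_i}$ has an isolated critical point.

**Remark 2.1.3.** Arnold's fourteen systems are exceptional by [K, 2.4.2]. There are no others for $n=3$. Indeed, the curve $\{f_C=0\}\subset\mathbb P(a_1,a_2,a_3)$ meets the torus in a line with three punctures, so $f_C$ defines a triangle singularity, and [D] applies. If $f_C$ is exceptional of degree $h$, then $f_C+x_{n+1}^{h+1}$ is exceptional of degree $h(h+1)$.

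### 2.2. Invertible polynomials.

Consider a polynomial with an isolated critical point and as many monomials as variables, at least three. Assume that it has degree $1$ for positive weights $q_i$ with $\sum q_i\le1$. By [KS] it has the form
$$F=\sum_ix_i^{p_i}x_{s(i)},\qquad p_i\ge2,\tag{3}$$
where $s$ is a partially defined injection without fixed points. When $s(i)$ is undefined, we read $x_{s(i)}$ as $1$ and a number indexed by $s(i)$ as $0$. The transpose $F^T$ has the same form, with the same $p_i$ and with $s^{-1}$ in place of $s$.

Call an exponent vector $\nu$, or its monomial, *small* if $0\le\nu_i\le p_i-1$ for all $i$. The small monomials span the Jacobian rings of $F$ and of $F^T$ ([Kre], [Kra]). The next observation underlies the mirror maps of those papers.

**Lemma 2.2.1.** *If $\nu$ is small, the solution of $p_i\theta_i+\theta_{s(i)}=\nu_i+1$ satisfies $0\le\theta_i\le1$ for all $i$.*

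*Proof.* The map $\theta\mapsto((\nu_i+1-\theta_{s(i)})/p_i)_i$ is a contraction and preserves the unit cube. ∎

### 2.3. Uniqueness of the dual.

**Proposition 2.3.1.** *Let $W_a$ be exceptional, and write $f_C$ in the form (3).*

1. *A monomial of degree $h$ in $x_1,\dots,x_n$ that does not occur in $f_C$ has exponent $2C_i-C_j$, where $j=s(i)$, $p_j=2$, and $s(j)$ is undefined or equal to $i$.*
2. *Up to the order of its rows, $C$ is the only primitive square for $W_a$.*
3. *If $\Delta$ is intermediate, a general polynomial supported on the facet $\Delta_{v_0}$ becomes $f_C$ after a graded change of variables.*

*Proof.* (1) An exponent $\mu$ of degree $h$ satisfies $\mu-\mathbf 1=\sum k_iu_i$ with $k\in\mathbb Z^n$ and $\sum k_i=1$. Hence ${}^tC(k+b/h)=\mu+\mathbf 1$. If $\mu$ were small, Lemma 2.2.1 for the transpose would force $k=0$. So no monomial of degree $h$ is small.

Choose $i$ with $\mu_i\ge p_i$, and suppose $\mu\ne C_i$. Then $j=s(i)$ is defined and $\mu=p_ie_i+\rho$, where $\rho\ge0$ has weight $q_j$ and $\rho_j=0$. The exponent $C_j-e_j+\rho$ has degree $h$, so it is not small. This leaves two cases.

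- $\rho_l\ge p_l$ for some $l$. Then $q_j+q_{s(l)}\ge1$. Since the weights sum to less than $1$, we get $s(l)=j$ and $q_j=1/2$. So $l=i$, $C_j=2e_j$ and $\rho=p_ie_i$.
- $l=s(j)$ and $\rho_l\ge p_l-1$. Then $q_j+q_l+q_{s(l)}\ge1$, so again $s(l)=j$ and $l=i$. Comparison with $p_jq_j+q_i=1$ gives $p_j=2$ and $\rho=(p_i-1)e_i$.

In both cases $\mu=2C_i-C_j$.

(2) The pairs $\{i,j\}$ in (1) are disjoint. The rows of any primitive square are linearly independent, so they consist of two points from each line $C_iC_j$ and all the remaining $C_l$. The determinant is $\pm h$ only if the two points are consecutive on each line. The cones spanned by different such choices have disjoint interiors. The interior must contain $\mathbf 1$, so there is only one choice.

(3) For each pair $\{i,j\}$ we must remove the extra terms. If $s(j)=i$ and $p_i=p_j=2$, the terms in $x_i,x_j$ form a binary cubic with distinct roots, and a linear substitution does this. Otherwise they form a quadratic form in $x_j$ and a power $x_i^e$, possibly multiplied by $x_i$, and we substitute $x_j\mapsto x_j+cx_i^e$. No other term of the polynomial changes. Since $C$ is invertible, rescaling the variables then makes all coefficients $1$. ∎

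## 3. Closed pairs for invertible polynomials.

### 3.1. The least defect.

In this chapter $P=\operatorname{conv}(u_0,\dots,u_n)$ and $Q=\operatorname{conv}(v_0,\dots,v_n)$ are simplices forming a good pair. We identify $m\in Q^*\cap M$ with the monomial of exponents $\mu_j(m)=\langle m,v_j\rangle+1$. It has degree $1$ for the weights defined by $\sum q_jv_j=0$ and $\sum q_j=1$.

We assume that the sum $F$ of the monomials $u_i$ has an isolated critical point. We number the $u_i$ so that $u_i$ is $x_i^{p_i}x_{s(i)}$. Then $(Q,P)$ is a pair of the same kind, with polynomial $F^T$. These pairs are the toric form of the Berglund–Hübsch–Krawitz mirror pairs, with the symmetry group recorded by the lattice [ACG].

Write $P_I$ and $Q_I$ for the faces spanned by $I\subset\{0,\dots,n\}$, and put
$$\delta_0(P,Q)=\sum_{|I|=2}l^*(P_I)\,l^*(Q_{I^c}).$$

**Lemma 3.1.1.** *Let $\Delta$ be intermediate and $0\ne w\in\Delta^*\cap N$.*

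1. *If $w\in\operatorname{Int}Q_{I^c}$ with $|I|=2$, then $s(I)\subset I$. The face $\Delta_w$ is the edge spanned by the monomials of $\Delta$ in the variables indexed by $I$, and it contains $P_I$.*
2. *If $\Delta_w$ is a long edge, then either $w$ is as in (1), or $n=3$ and $w=v_{s(i)}$ for some $i$.*

*Proof.* If $w$ is a positive multiple of $v_j$, it equals $v_j$. Then $\Delta_w$ contains every $u_k$ except $u_j$ and $u_{s^{-1}(j)}$. So it can be an edge only in the second alternative of (2).

Otherwise write $w=\sum t_jv_j$ with $t_j\ge0$ and $I=\{i\mid t_i=0\}$ nonempty. Put $\tau=\sum t_j-1$. Then
$$\langle m,w\rangle+1=t\cdot\mu(m)-\tau .$$
At least two $t_j$ are positive, so each is less than $\tau+1$. For $i\in I$, the nonnegative integer $\langle u_i,w\rangle+1=t_{s(i)}-\tau$ is therefore zero. Thus $u_i\in\Delta_w$ and $t_{s(i)}=\tau$.

If $\tau=0$, then $w\in\operatorname{Int}Q_{I^c}$ and $s(I)\subset I$. The face $\Delta_w$ is spanned by the monomials of $\Delta$ in the variables indexed by $I$, and has dimension $|I|-1$. This proves (1), and (2) in this case.

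Suppose that $\tau>0$ and $\Delta_w$ is a long edge. Take $i\in I$ and $j=s(i)$. On $\Delta_w$ we have $0\le\mu_j\le1$, so $\mu_j$ is constant along this long edge. Its value is $1$, as at $u_i$. Every monomial of $\Delta_w$ is then $x_j$ times a monomial in the variables indexed by $I$. Since $\Delta_w$ is not a point, there is $i'\in I$ with $i'\ne i$. But $u_{i'}\in\Delta_w$ is not divisible by $x_j$, because $s$ is injective. This is a contradiction. ∎

**Definition 3.1.2.** From $Q^*\cap M$ delete the powers of a single variable that do not occur in $F$. Let $\Delta_0$ be the convex hull of the remaining points. The *standard pair* is the closed pair $\nabla=[\Delta_0^*]$, $\Delta=[\nabla^*]$.

**Theorem 3.1.3.** *Every closed pair satisfies $\delta(\Delta)\ge\delta_0(P,Q)$ and $\delta(\nabla)\ge\delta_0(Q,P)$. For the standard pair both are equalities.*

*Proof.* The inequalities follow from Lemma 3.1.1(1). Let $(\Delta,\nabla)$ be the standard pair.

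*The edges of $\Delta$.* Let $w\in N\cap\operatorname{Int}Q_{I^c}$ with $I=\{i,j\}$. We show that $\Delta_w=P_I$. A monomial on the line $u_ju_i$ beyond $u_i$ has a smaller $x_j$-exponent than $u_i$. So $s(i)=j$, and the monomial is a power of $x_i$ not occurring in $F$. On $Q^*\cap M$ the function $w+v_j$ is at least $-2$, with equality only at this power. Hence $w+v_j\in\nabla$, and the power is not in $\Delta$.

*The edges of $\nabla$, for $n\ge4$.* Apply the same argument to $(Q,P)$. Given $m\in M\cap\operatorname{Int}P_{I^c}$ with $I=\{i,j\}$ and $s^{-1}(i)=j$, it shows that $m+u_j\in Q^*$. It remains to see that $m+u_j\in\Delta$. Since $s^{-1}(I)\subset I$, no $u_k$ with $k\notin I$ involves $x_j$. So $\mu_j(m)=0$ and $\mu_j(m+u_j)=p_j-1$. This is positive and less than $1/q_j$. Thus $m+u_j$ is not a power of one variable, and it lies in $\Delta_0$.

By Lemma 3.1.1(2) the theorem follows for $n\ge4$.

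*The case $n=3$.* Here $\delta(\Delta)=\delta(\nabla)$ and $\delta_0(P,Q)=\delta_0(Q,P)$. So it suffices to show that $\Delta_{v_j}$ is not a long edge when $j=s(i)$. Suppose it is. Let $k,l$ be the other two indices, so that the edge contains $u_k$ and $u_l$. Let $m=\alpha u_k+(1-\alpha)u_l$ be an interior lattice point of it.

Then $\mu_k(m)$ and $\mu_l(m)$ are positive, and $\mu_j(m)=0$. Also $\mu_i(m)=0$. This is clear unless, say, $s(k)=i$. In that case $\mu_l(m)=(1-\alpha)p_l>0$, so the nonnegative integer $\mu_i(m)=\alpha$ is less than $1$.

Hence $m+u_i$ is a monomial with $x_j$-exponent $0$ and $x_i$-exponent $p_i-1$. It lies in $\Delta_0$ and on the face $\Delta_{v_j}$. It is not on the line $u_ku_l$, since $u_i,u_k,u_l$ are linearly independent. This is a contradiction. ∎

### 3.2. Monomial divisor mirror map without reflexivity.

Assume $n\ge4$, and let $(\Delta,\nabla)$ be the standard pair.

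**Lemma 3.2.1.** *$\Delta$ contains all small monomials of $Q^*$, and $\nabla$ contains all small monomials of $P^*$.*

*Proof.* A small monomial of degree $1$ is not a power of one variable. This gives the first claim.

Let $w=\sum\lambda_jv_j$ be small, with $\sum\lambda_j=1$, and put $\theta=\lambda+q$. The exponents of $w$ are $\nu_i=p_i\lambda_i+\lambda_{s(i)}$. Lemma 2.2.1 gives $0\le\theta_i\le1$. Moreover $\sum\theta_i=2$ and $\langle m,w\rangle=\mu(m)\cdot\theta-2$.

If $\theta_i=0$, then $s(i)$ is defined and $\theta_{s(i)}=1$. Two zeros would thus give two ones. The other $n-1\ge3$ coordinates would then vanish and give three ones, which is impossible. So $\theta$ has at most one zero $\theta_i$. Hence $\langle m,w\rangle\le-2$ can hold only for a power of $x_i$ with $s(i)$ defined, and such a power has been deleted. ∎

Let $\mathbb P_Q$ and $\mathbb P_P$ be the toric varieties of the fans over the faces of $Q$ and $P$. Let $X\subset\mathbb P_Q$ be a general hypersurface with Newton polytope $\Delta$. It is quasi-smooth, since $\{F=0\}$ is. So it has Gorenstein quotient singularities and trivial canonical class.

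The affine cone over $X$ is an isolated hypersurface singularity of dimension at least four, hence factorial [G]. So $\operatorname{Cl}(X)$ has rank one and the $n+1$ coordinate divisors are prime. Let $\hat X$ be a $\mathbb Q$-factorial terminal crepant model. Its exceptional divisors correspond to the twisted sectors of age one [IR], so
$$\operatorname{Cl}(\hat X)_{\mathbb C}\cong H^{1,1}_{\rm orb}(X).$$
Let $L_D(\Delta)$ be the subspace spanned by the $D_w$.

Following [AGM], define $X^\vee\subset\mathbb P_P$ by a general polynomial of the form
$$G=\kappa_0+\sum_{w\in A(\Delta)}\kappa_w\chi^w .$$
It is quasi-smooth, because $F^T$ has this form. Let $S$ be the span of the $\chi^w$ with $w\in P^*\cap N$, viewed in the homogeneous coordinate ring of $\mathbb P_P$. Let $\mathfrak g$ be the space of derivations of degree zero of that ring. The residue map identifies $S/\mathfrak gG$ with $H^{n-2,1}(X^\vee)$ [BC].

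**Theorem 3.2.2.** *The rule $D_w\mapsto\kappa_w\chi^w$ defines an isomorphism*
$$L_D(\Delta)\longrightarrow H^{n-2,1}(X^\vee).$$
*Its source and target have codimension $\delta_0(P,Q)$ in $H^{1,1}_{\rm orb}(X)$ and $H^{n-2,1}_{\rm orb}(X^\vee)$ respectively. The same holds with the two sides exchanged.*

*Proof.* *Dimensions.* The divisors of Lemma 1.2.2 are the coordinate divisors and the exceptional divisors. They span $\operatorname{Cl}(\hat X)_{\mathbb C}$, and
$$h^{1,1}_{\rm orb}(X)=|A(\Delta)|+\delta(\Delta)-n.$$
So all relations among them come from $M$. Thus $L_D(\Delta)=\mathbb C^{A(\Delta)}/M_{\mathbb C}$, of codimension $\delta(\Delta)=\delta_0(P,Q)$.

The same formula applies to the intermediate polytope $P$, and $\delta(P)=\delta_0(P,Q)$ by Lemma 3.1.1. Orbifold Hodge numbers are constant in a quasi-smooth family. Therefore $|A(\Delta)|=|A(P)|$.

The space $\mathfrak g$ has a basis consisting of the $n+1$ diagonal derivations and one derivation $\xi_w$ for each $w\in P^*\cap N$ such that $P_w$ is a vertex $u_i$. The latter acts by
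$$\xi_w\chi^{w'}=(\langle u_i,w'\rangle+1)\chi^{w+w'}.$$
The partial derivatives of $G$ form a regular sequence, whose Koszul relations have weight greater than $1$. So $\mathfrak g\to\mathfrak gG$ is injective, and
$$\dim S/\mathfrak gG=|A(P)|-n=\dim L_D(\Delta).$$

*Surjectivity.* The diagonal derivations show that the rule is well defined. Let $V$ be the span of the $\chi^w$ with $w\in\nabla\cap N$, and $V_0$ the span of those with $w\in A(\Delta)\cup\{0\}$. By Lemma 3.2.1, the equality
$$S=V+\mathfrak gG'\tag{4}$$
holds for $G'=F^T$. So it holds for general $G'\in V$.

Let $B$ be the set of nonzero $w\in\nabla\cap N$ outside $A(\Delta)$. For $w\in B$ the face $\Delta_w$ is a vertex $u_i$, by (1). So $w$ is nonnegative at all other lattice points of $\Delta$, and $\xi_w$ preserves $V$. Since $\xi_w\chi^0=\chi^w$, the equality
$$V=V_0+\sum_{w\in B}\mathbb C\,\xi_wG'\tag{5}$$
holds for $G'=\chi^0$, hence for general $G'\in V_0$.

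By (5), the translates of $V_0$ under the group generated by the $\exp(t\xi_w)$, $w\in B$, are dense in $V$. This group preserves condition (4). So $G$ satisfies both (4) and (5), and $S=V_0+\mathfrak gG$. Since $G\in\mathfrak gG$, the term $\chi^0$ is not needed. The map is therefore surjective, and so bijective.

Finally, $h^{1,1}_{\rm orb}(X)=h^{n-2,1}_{\rm orb}(X^\vee)$ by the mirror theorem of Chiodo and Ruan [CR], which gives the codimension of the target. We have used only Theorem 3.1.3 and Lemma 3.2.1 about the closed pair, and both are symmetric in the two sides. ∎

## 4. Application to strange duality.

### 4.1. Arbitrary dual weights for $n=3$.

Let $(P,Q)$ come from any primitive square of size three. We make no assumption on the singularities of $f_C$. All closed pairs are reflexive, by Proposition 1.1.2.

Call a closed pair *optimal* if $l(\Delta)+l(\nabla)$ is maximal and, subject to this, $\delta(\Delta)$ is minimal. A *root* is a lattice point interior to a facet of $\Delta$ or of $\nabla$. Equivalently, it pairs to $-1$ with exactly one lattice point of the other polytope. Formula (2) becomes
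$$\delta(\Delta)=\#\{\text{roots}\}+28-l(\Delta)-l(\nabla).\tag{6}$$

**Lemma 4.1.1.** *Let $(\Delta,\nabla)$ be optimal, with dual long edges $\Gamma$ and $\Gamma^*$. Let $m$ be an endpoint of $\Gamma$ that is not a vertex of $P$, and let $c$ be the next lattice point of $\Gamma$.*

1. *There is a basis $(w,d,y)$ of $N$ with $\Gamma^*=[w-d,w+d]$, such that $m=(-1,0,-1)$ and $c=(-1,0,0)$ in the dual coordinates.*
2. *Removing $m$ from $\Delta\cap M$ and adding $w+y$ to $\nabla\cap N$ gives an optimal pair.*
3. *The new pair has dual long edges $\Gamma'$ and $\Gamma'^*$. The first is $[(0,-1,-1),(0,1,-1)]$, with midpoint $m-c$. The second starts at $y+w$ and passes through $y$.*

*Proof.* Take lattice points $w\in\operatorname{Int}\Gamma^*$ and $y\in\nabla_m\setminus\Gamma^*$. On $\Delta\cap M$ the sum $w+y$ takes the value $-2$ only at $m$. So we may remove $m$, add all such sums, and enlarge the result to a closed pair.

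By maximality there is only one such sum, and no enlargement occurs. Thus $w$ and $y$ are unique, and the facet $\nabla_m$ is a triangle with exactly four lattice points $w-d$, $w$, $w+d$, $y$. It has lattice distance one from $0$, so $(w,d,y)$ is a basis. This proves (1).

The other two edges of $\Delta$ at $m$ pass through $(0,\pm1,-1)$. Hence $c'=(0,0,-1)$ lies in the facet $\Delta_y$.

The operation creates no root. The new point $w+y$ pairs to $-1$ with both $c$ and $c'$. The only points that lose a partner are the four points of $\nabla_m$, and each of them had at least three. By (6) the new pair is optimal, and no root has disappeared either.

Since $c'$ gains the partner $w+y$, it was not a root of $\Delta$. So $\Gamma'$ lies in an edge of $\Delta_y$. It is the whole edge, because $w\pm d\in\nabla$. The dual edge in $\nabla$ lies on the line $y+\mathbb Rw$ and ends at $y$. Adding $w+y$ prolongs it past $y$. ∎

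**Theorem 4.1.2.** *For every primitive square of size three with $a_0=1$, there is a reflexive intermediate polytope with $L_0=0$.*

*Proof.* Choose an optimal pair with $l(\nabla)$ minimal, and suppose that it has dual long edges $\Gamma_0$ and $\Gamma_0^*$. By Lemma 4.1.1 with the sides exchanged, both endpoints of $\Gamma_0^*$ are vertices of $Q$. Since $v_1,v_2,v_3$ is a basis, $\Gamma_0^*=[v_0,v_j]$ for some $j$.

Call $\langle m,v_0\rangle$ the *height* of $m$. The edge $\Gamma_0$ lies at height $-1$. The vertices of $P$ at that height form a basis, so some endpoint $m_0$ of $\Gamma_0$ is not a vertex of $P$. By the lemma, $v_0-v_j\in2N$. Pairing with $u_0$ shows that $h$ is even. Also $h\ne4$, since $v_0-v_j$ is primitive when $a=(1,1,1)$. So the vertices of $P$ have heights $-1$ and $h-1$, and the latter is odd and at least $5$.

We now apply the lemma repeatedly, passing from $\Gamma_t$, with points $m_t$ and $c_t$, to $\Gamma_{t+1}$. After two consecutive steps, $c_t$ is an endpoint of $\Gamma_{t+2}$. To see this, let $(w,d,y)$ be the basis of the first step. The second step has $\Gamma_{t+1}^*=[y-w,y+w]$. So $y$ vanishes on $\Gamma_{t+2}$, and $w$ takes the values $\pm1$ at its endpoints. The endpoint where $w=-1$ lies on $\Gamma_t$, and is therefore $c_t$.

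In the first step $v_0=w\pm d$, so the lattice points of $\Gamma_1$ have heights $-1,0,1$. We can apply the lemma at the endpoint $m_1$ of height $1$. The edge $\Gamma_2$ has endpoint $c_0$ and midpoint $m_1-c_1$, so its heights are $-1,1,3$. We apply the lemma again at the endpoint $m_2$ of height $3$. The edge $\Gamma_3$ has endpoint $c_1$ and midpoint $m_2-c_2$, so its heights are $0,2,4$.

Thus $\Gamma_3$ contains no vertex of $P$. This contradicts (1), applied to an interior lattice point of $\Gamma_3^*$. ∎

**Remark 4.1.3.** By Rohsiepe's computer verification [R], the Picard lattices of the two resulting K3 families are mirror lattices in the sense of Dolgachev.

### 4.2. Exceptional singularities.

**Theorem 4.2.1.** *Let $W_a$ be an exceptional weight system in $n\ge3$ variables, with square $C$.*

1. *Up to the order of the weights, $W_a$ has a unique dual $W_b$. It is exceptional, and it is the weight system of the transpose of $f_C$.*
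2. *For every intermediate polytope, the facet $\sum a_im_i=1$ defines the singularity of $f_C$.*
3. *The standard pair of $x_0^h+f_C$ has $\delta(\Delta)=\delta(\nabla)=0$. For $n\ge4$, the monomial divisor mirror map is an isomorphism*
$$H^{1,1}_{\rm orb}(X)\cong H^{n-2,1}_{\rm orb}(X^\vee),$$
*where $X\subset\mathbb P(1,a)$ and $X^\vee\subset\mathbb P(1,b)$. The same holds with the sides exchanged.*
4. *If $n\le4$, the full Newton polytope $[Q^*]$ and the polytope $\Delta$ are reflexive, and $\nabla=\Delta^*$. Thus $L_0=0$ for $n=3$. For $n=4$, toric divisors span $H^{1,1}$ and polynomial deformations span $H^{2,1}$ on both Batyrev threefolds.*

*For every $n\ge5$ there is an exceptional weight system with no reflexive intermediate polytope.*

*Proof.* Parts (1) and (2) are Proposition 2.3.1.

Let $|I|=2$. If $0\notin I$, then $P_I$ is spanned by part of a basis, so $l^*(P_I)=0$. If $0\in I$, then $l^*(Q_{I^c})=0$ for the same reason. Hence $\delta_0(P,Q)=0$, and likewise $\delta_0(Q,P)=0$. Part (3) now follows from Theorems 3.1.3 and 3.2.2.

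The closure of $[Q^*]$ is $[Q^*]$ itself. So (4) follows from Proposition 1.1.2 and Remark 1.2.3. The last assertion is Proposition 4.4.1 below. ∎

### 4.3. An example for $n=4$.

Theorem 4.1.2 does not extend to four variables.

**Example 4.3.1.** For $W_a=(6,4,1,9;21)$ take
$$C=\begin{pmatrix}2&0&0&1\\0&3&0&1\\0&0&3&2\\1&1&2&1\end{pmatrix}.$$
This matrix is symmetric, with determinant $-21$, so it is a primitive square. We claim that every closed pair has $\delta(\Delta)+\delta(\nabla)>0$.

A monomial of degree $21$ has $x_4$-exponent at most $2$. Those with exponent $2$ are $x_0^kx_3^{3-k}x_4^2$, that is, $m_k=u_3-ku_4$ for $0\le k\le3$. Symmetrically, $\langle u_4,w\rangle\le1$ on $P^*\cap N$, with equality only at $w_l=v_3-lv_4$ for $0\le l\le3$.

It follows that $\langle m_k,w\rangle\ge-1$ unless $w$ is one of the $w_l$, and $\langle m_k,w_l\rangle=2-k-l$. So in a closed pair, the largest indices with $m_k\in\Delta$ and $w_l\in\nabla$ satisfy $k+l=3$. Now $-v_4\in\nabla$ and $-u_4\in\Delta$, with
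$$\Delta_{-v_4}=[m_0,m_k],\qquad\nabla_{-u_4}=[w_0,w_l].$$
One of these is a long edge.

### 4.4. Examples for $n\ge5$.

Put $(r_1,r_2,r_3)=(2,3,11)$ and $r_{k+1}=779\,r_1\cdots r_k+1$ for $k\ge3$. Consider
$$f=x^{41}y+y^{19}+z_1^{r_1}+\dots+z_{n-2}^{r_{n-2}} .$$
Let $R=\prod r_k$ and $\sigma=\sum R/r_k$. Then
$$720R-779\sigma=1.\tag{7}$$
For $n=5$ this reads $720\cdot66-779\cdot61=1$, and the general case follows by induction. The weights and the degree of $f$ are
$$a=(18R,\ 41R,\ 779R/r_1,\dots,779R/r_{n-2}),\qquad h=779R=\det C.$$
By (7) we have $a_0=1$, so $W_a$ is exceptional. By Proposition 2.3.1(1), the only monomials of degree $h$ in $x,y,z_k$ are those of $f$.

**Proposition 4.4.1.** *This weight system has no reflexive intermediate polytope.*

*Proof.* Put $\alpha=(18R-19\sigma,\ R-1,\ 19R/r_1,\dots,19R/r_{n-2})$. Then
$$a=41\alpha+(-1,41,0,\dots,0),\qquad\textstyle\sum\alpha_i=19R-1.$$
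The monomials $x^{41}y$ and $z_k^{r_k}$ have $\alpha$-degree $19R$, and $y^{19}$ has $\alpha$-degree $19R-19$. We claim that, for exponents $\mu\ge0$,
$$a\cdot\mu<h\quad\Longrightarrow\quad\alpha\cdot\mu<19R.\tag{8}$$

Suppose that $a\cdot\mu<h$ and $\alpha\cdot\mu=19R+j$ with $j\ge0$. Then $\mu_x>41(j+\mu_y)$. The monomial is not divisible by $x^{41}y$, so $\mu_y=0$. Also $\mu_x\le43$, so $j\le1$. By (7) we have $2\alpha_x\equiv1\pmod{19}$, whence $\mu_x\equiv2j\pmod{19}$. This leaves $j=0$ and $\mu_x\in\{19,38\}$.

Reduction modulo $r_k$ now gives $\mu_{z_k}\equiv\mu_x\pmod{r_k}$ for $k\le3$. So the monomial is divisible by $z_1z_2z_3^8$ or by $z_2^2z_3^5$. Both have degree greater than $h$. This proves (8).

Let $\Delta$ be reflexive and intermediate. Its facet $\Delta_{v_0}$ is the simplex spanned by the monomials of $f$. The face of that simplex opposite to $y^{19}$ lies in a second facet $\Delta_w$, with $w\in N$. Necessarily
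$$w=\Bigl(1-\frac k{19}\Bigr)v_0+\frac k{19}(-\alpha).$$
Evaluating $w+1$ at the point $y^{19}$ shows that $k$ is a positive integer. At $u_0$ it gives $(779-40k)R\ge0$, so $k\le19$. By (8), every lattice point of $\Delta_w$ then has $a$-degree $h$. So $\Delta_w\subset\Delta_{v_0}$, a contradiction. ∎

We now show that no other reflexive polytope can be used. Let $X\subset\mathbb P(1,a)$ be any quasi-smooth hypersurface whose equation restricts to $f$ on $\{x_0=0\}$. Put $E_0=X\cap\{x_0=0\}$ and $V=X\setminus E_0$.

The affine variety $V$ is smooth. Its ring is factorial, by [G] applied to the cone over $X$. It is filtered by $\deg g=-\operatorname{ord}_{E_0}g$, with associated graded ring $\mathbb C[x,y,z]/(f)$. In particular its units are constant. Let $\mathcal E$ consist of $E_0$ and the crepant exceptional divisors over $X$.

**Lemma 4.4.2.** *For each $E\in\mathcal E\setminus\{E_0\}$ there is $\gamma<1$ such that*
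$$-\gamma\deg g\le\operatorname{ord}_Eg\le0\qquad\text{for all nonzero }g\in\mathbb C[V].$$

*Proof.* By [IR], $E$ comes from an element $\zeta=e^{2\pi i\gamma}$ with $0<\gamma<1$, and a component of its fixed locus on the punctured cone. The valuation is monomial in homogeneous local equations of that component. An equation of degree $d$ gets as weight the fractional part $\{d\gamma\}$. One of these equations is $x_0$.

Write $g=\tilde g/x_0^d$ with $d=\deg g$. Then $\operatorname{ord}_Eg=\operatorname{ord}_E\tilde g-d\gamma$, which gives the lower bound. Setting $x_0=0$ cannot decrease a monomial valuation. So it suffices to prove
$$o(g_0)\le\gamma\deg g_0\tag{9}$$
for nonzero homogeneous $g_0\in\mathbb C[x,y,z]/(f)$, where $o$ is the monomial valuation in the remaining local equations.

Each variable $x_i$ satisfies (9). Indeed, it is a unit or a local equation, of order $\{a_i\gamma\}$, with one exception: the variable $y$, when the component is the $x$-axis. There $\gamma a_x$ is a positive integer, and
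$$o(y)\le o(z_1^2)<2<41/18\le\gamma a_y.$$

Suppose that the initial form of $f$, for the weights $o(x_i)$, is irreducible. Then it generates the relations among the initial forms of the variables. So $g_0$ has a homogeneous representative whose terms of least weight do not cancel, and (9) follows. This covers the $x$-axis, where the initial form is $x^{41}y$ plus some of the $z_k^{r_k}$. It also covers the case where $\zeta$ fixes some $z_k$. There the initial form is the restriction of $f$ to the fixed variables, which has no monomial factor and has a unimodular simplex as Newton polytope.

The only remaining component is the curve $z=0$, $\varphi:=x^{41}+y^{18}=0$. Here $\zeta^h=1$, so each $o(z_k)$ is a positive multiple of $1/r_k$, and $o(z_1)=1/2$. From $y\varphi=-\sum z_k^{r_k}$ we get $o(\varphi)=1\le\gamma\deg\varphi$, and the initial form of $\varphi$ has degree $2$ in $z_1$. The ring is spanned by the products
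$$\varphi^j\,x^iy^lz_1^{\epsilon}\prod_{k\ge2}z_k^{j_k},\qquad i<41,\ \epsilon\le1.$$
Each satisfies (9). Their initial forms are linearly independent, since $2j+\epsilon$ is the degree in $z_1$ and the $x^iy^l$ are independent on the curve. So (9) holds for all $g_0$. ∎

Now let $\Delta$ be any reflexive polytope of dimension $n$. Let $G$ be a general Laurent polynomial with Newton polytope $\Delta$, and let $Y$ be Batyrev's maximal crepant model of $Z=\{G=0\}\subset T$. Let $\mathcal D$ be the set of components of $Y\setminus Z$. We need three standard facts ([B1, §4.4], [DK]).

- $\mathcal D$ spans $\operatorname{Cl}(Y)_{\mathbb Q}$.
- Every unit on $Z$ is a constant times a character. The Lefschetz theorem for $Z\subset T$ gives this up to finite index. The index is one because $Z$ has connected preimage in every connected finite cover of $T$.
- A member of $\mathcal D$ that moves is $D_w$ for a vertex $w$ of $\Delta^*$, since the others are exceptional. For a vertex $w$, the space $H^0(Y,D_w)$ has the basis $1$ and $\chi^m$, $m\in M\cap\operatorname{Int}\Delta_w$. This follows from adjunction and $p_g(D_w)=l^*(\Delta_w)$.

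**Lemma 4.4.3.** *Let $w_0$ be a vertex of $\Delta^*$, and let $m_1,\dots,m_k$, $k\ge1$, be the interior lattice points of $\Delta_{w_0}$. Suppose that each $D_{w_0}+\operatorname{div}\chi^{m_i}$ is a prime divisor $D_{w_i}$. Then no member of $|D_{w_0}|$ has a component of multiplicity greater than two.*

*Proof.* Homogenize $G$ with one variable $x_w$ for each $w\in A(\Delta)$. The variables $x_{w_0},\dots,x_{w_k}$ have the same degree, and the members of $|D_{w_0}|$ are cut out by the linear forms $\ell$ in them. The homogeneous coordinate quotient is free at the generic point of each prime divisor of $Y$. So the multiplicities in question are those of factors of $G|_{\ell=0}$.

Let $H$ be the space of anticanonical polynomials not involving $x_{w_0}$. They are homogeneous for a positive grading, so those divisible by the cube of a nonconstant polynomial form a closed cone $K\subset H$. Let $H_1$ be the span of the monomials $m_i$, which are $x_{w_i}\prod_{w\ne w_0}x_w$. Let $G'\in H$ be general. We claim that $K\cap(H_1+\mathbb CG')=0$.

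Nonzero elements of $H_1$ are clearly free of cubes. Any other nonzero element has Newton polytope $\Delta_{w_0}$, and its edge polynomials have no repeated roots. So it has no repeated factor other than a variable. No $x_w^3$ divides it, since the monomial $m_1$ lies in its Newton polytope and has all exponents at most $2$. This proves the claim.

Thus $K$ has codimension at least $k+1$. The group $GL_{k+1}$ preserves the anticanonical polynomials, so the same bound holds on each hyperplane $\ell=0$. Since $\ell$ ranges over $\mathbb P^k$, a general $G$ has no cube factor on any of them. ∎

**Theorem 4.4.4.** *For no reflexive polytope $\Delta$ is the general hypersurface with Newton polytope $\Delta$ birational to a hypersurface $X$ as above.*

*Proof.* Suppose that $Y$ is birational to such an $X$. Then $Y$ and $\hat X$ have the same prime divisors. These are the members of $\mathcal E$ and the closures $D(g)$ of $\{g=0\}$ for irreducible $g\in\mathbb C[V]$. So $\mathcal E$ is a basis of $\operatorname{Cl}(Y)$, and
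$$D(g)\sim\sum_{E\in\mathcal E}(-\operatorname{ord}_Eg)\,E.\tag{10}$$
By Lemma 4.4.2 the right side is effective, so $D(g)$ moves. The coefficient of $E_0$ is $\deg g\ge\min a_i>2$.

*Step 1: $\mathcal E\subset\mathcal D$.* Suppose that $E_1\in\mathcal E\setminus\mathcal D$. Since $\mathcal D$ spans, some $D(g)\in\mathcal D$ has a positive $E_1$-coefficient. Choose one with the least sum of coefficients. It is $D_{w_0}$ for a vertex $w_0$.

Each $D_{w_0}+\operatorname{div}\chi^{m_i}$ is effective and supported on $\mathcal D$, and one of its components has a positive $E_1$-coefficient. By minimality it equals that component. So Lemma 4.4.3 applies. It contradicts the multiplicity of $E_0$ in (10).

*Step 2: coordinates on $V$.* We now have $Z=V\setminus\{g_1\cdots g_r=0\}$ with distinct irreducible $g_i$. They form a basis of the units of $Z$ modulo constants. So $r=n$, and we may take the $g_i$ as coordinates of $T$.

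The set $A(\Delta)$, which contains the vertices of $\Delta^*$, then consists of $e_1,\dots,e_n$ and the points $w_E=(\operatorname{ord}_Eg_i)_i$. Put $d=(\deg g_i)_i$. We have $w_{E_0}=-d$. By Lemma 4.4.2, the $i$-th coordinate of every other $w_E$ lies in $(-d_i,0]$.

Hence $-\mathbf 1$ is a vertex of $\Delta$, with dual facet $\operatorname{conv}(e_1,\dots,e_n)$. So $G_1=g_1\cdots g_nG$ is a polynomial defining a smooth hypersurface in $\mathbb C^n$. This hypersurface has the same prime divisors as $V$, and therefore equals $V$.

*Step 3: the weights.* The point $-d$ is the only point of $\Delta^*$ at which any given coordinate is minimal. So it is a vertex, and $-d+e_i\notin\Delta^*$ for all $i$. The first fact says that the top part $G_\infty$ of $G_1$, for the weights $d$, is supported on a facet. The second says that no $g_i$ divides $G_\infty$.

So $G_\infty$ is irreducible, and the weighted degree induces the filtration by $\deg$. Thus
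$$\mathbb C[g_1,\dots,g_n]/(G_\infty)\cong\mathbb C[x,y,z]/(f)$$
as graded rings. The right side has embedding dimension $n$, so $d=a$ after reordering.

It follows that $Q\subset\Delta^*$. The facet $\Delta_{-a}$ must contain all $n$ monomials of degree $h$, and $-\mathbf 1\in\Delta$. Hence $P\subset\Delta\subset Q^*$, contrary to Proposition 4.4.1. ∎

**Remark 4.4.5.** Some exceptional systems with $n\ge5$ do have reflexive intermediate polytopes, for instance those of Fermat type, where $P=Q^*$. We have not classified them.
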